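\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\cB}{\mathcal{B}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator*{\argmin}{arg\,min}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title{A Short Proof of the Cai--Zhang Condition for\\
Compressed Sensing and Affine Rank Minimization}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper gives a short proof of the theorem of Cai and Zhang that
$\ell_1$ minimization recovers every $k$-sparse signal when
$\delta_k^A+\theta_{k,k}^A<1$, and that nuclear norm minimization recovers
every matrix of rank at most $r$ when $\delta_r^{\cM}+\theta_{r,r}^{\cM}<1$.
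Earlier proofs decompose the tail of the error into sparse vectors and, for
matrices, rely on Mirsky's singular value inequality. Here a single vector of
signs replaces the decomposition, and $r$ reflections replace Mirsky's
inequality. Nothing beyond the singular value decomposition and the
Cauchy--Schwarz inequality is needed. The argument also covers noisy
observations and the more general conditions of Cai and Zhang, with a slightly
smaller error bound. A short verification of sharpness is included.
\end{abstract}

\section{Introduction}

Compressed sensing and affine rank minimization concern the recovery of a
sparse vector $\beta\in\R^p$, or of a low-rank matrix $X\in\R^{m\times n}$,
from observations
\begin{equation}\label{eq:model}
y=A\beta+z \qquad\text{or}\qquad y=\cM(X)+z .
\end{equation}
The matrix $A\in\R^{q\times p}$ and the linear map
$\cM:\R^{m\times n}\to\R^q$ are known, and $z$ is noise. The standard
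estimators \cite{CT05,RFP} are
\begin{align}
\hat\beta&\in\argmin_{x}\{\|x\|_1:\ Ax-y\in\cB\},\label{eq:P1}\\
X_*&\in\argmin_{Y}\{\|Y\|_*:\ \cM(Y)-y\in\cB\},\label{eq:P2}
\end{align}
where the nuclear norm $\|Y\|_*$ is the sum of the singular values of $Y$.
The set $\cB$ reflects the size of the noise, and is $\{0\}$ when there is
none. Guarantees for these estimators are often expressed through the
following constants \cite{CT05,RFP,OMFH}.

\begin{definition}
A vector is $k$-sparse if it has at most $k$ nonzero entries. The restricted
isometry constant $\delta_k^A$ and the restricted orthogonality constant
$\theta_{k,k'}^A$ are the least nonnegative numbers for which
\[
\bigl|\,\|Ax\|_2^2-\|x\|_2^2\,\bigr|\le\delta_k^A\|x\|_2^2,
\qquad
|\langle Ax,Ax'\rangle|\le\theta_{k,k'}^A\|x\|_2\|x'\|_2
\]
whenever $x$ is $k$-sparse, $x'$ is $k'$-sparse, and their supports are
disjoint. Likewise, $\delta_r^{\cM}$ and $\theta_{r,r'}^{\cM}$ are the least
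nonnegative numbers for which
\[
\bigl|\,\|\cM(Y)\|_2^2-\|Y\|_F^2\,\bigr|\le\delta_r^{\cM}\|Y\|_F^2,
\qquad
|\langle \cM(Y),\cM(Z)\rangle|\le\theta_{r,r'}^{\cM}\|Y\|_F\|Z\|_F
\]
whenever $\operatorname{rank}Y\le r$, $\operatorname{rank}Z\le r'$,
$Y^TZ=0$ and $YZ^T=0$.
\end{definition}

Bounds on these constants are called restricted isometry property (RIP)
conditions. Cand\`es and Tao proved exact recovery under
$\delta_k^A+\theta_{k,k}^A+\theta_{k,2k}^A<1$ \cite{CT05} and under
$\delta_{2k}^A+\theta_{k,2k}^A<1$ \cite{CT07}. Cai, Wang and Xu \cite{CWX}
obtained $\delta_{1.25k}^A+\theta_{k,1.25k}^A<1$. Cai and Zhang \cite{CZ}
then reached
\[
\delta_k^A+\theta_{k,k}^A<1
\qquad\text{and}\qquad
\delta_r^{\cM}+\theta_{r,r}^{\cM}<1,
\]
and showed that the constant $1$ cannot be raised. The simplest published
proof that we know is that of Xu and Xu \cite{XX}. It treats signals and
rests on a convex decomposition into sparse vectors. The matrix case then
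follows from the transfer theorem of \cite{OMFH}, which rests on Mirsky's
inequality.

In this paper we prove the theorem without either tool. For signals,
restricted orthogonality is applied once, to the $k$ largest entries of the
error and a signed indicator of the $k$ other columns most correlated with
their image. For matrices, the one additional step is to align the polar
factor of the error with $X$ by $r$ reflections.

Section \ref{sec:results} states the results. Section \ref{sec:relation}
compares the proof with earlier ones and identifies what is borrowed.
Section \ref{sec:proofs} contains the proofs, which do not depend on any of
the cited results.

\section{Sharp RIP Conditions}\label{sec:results}

We follow the notation of \cite{CZ}. The vector $\beta_{\max(k)}$ retains $k$
entries of $\beta$ of largest magnitude, and
$\beta_{-\max(k)}=\beta-\beta_{\max(k)}$. The matrices $X_{\max(r)}$ and
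$X_{-\max(r)}$ are formed in the same way from the terms of a singular value
decomposition (SVD). Matrices carry the inner product
$\langle Y,Z\rangle=\operatorname{trace}(Y^TZ)$, the spectral norm is
$\|\cdot\|$, and $\cM^*$ is the adjoint of $\cM$. The main theorem is the
following.

\begin{Theorem}[{Cai and Zhang \cite[Theorem 2.1]{CZ}}]\label{th:main}
Take $z=0$ and $\cB=\{0\}$. If $\beta$ is $k$-sparse and
$\delta_k^A+\theta_{k,k}^A<1$, then $\beta$ is the only minimizer in
\eqref{eq:P1}. If $X$ has rank at most $r$ and
$\delta_r^{\cM}+\theta_{r,r}^{\cM}<1$, then $X$ is the only minimizer in
\eqref{eq:P2}.
\end{Theorem}

\subsection*{Extensions to Noise and to Other Orders}

For integers $1\le a\le k$ and $b\ge1$, put
\begin{equation}\label{eq:C}
s=\min\{b,\,2k-a\},\qquad
C_{a,b,k}=\frac{2k-a}{\sqrt{as}}
=\max\left\{\frac{2k-a}{\sqrt{ab}},\sqrt{\frac{2k-a}{a}}\right\}.
\end{equation}
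Since $C_{k,k,k}=1$, the choice $a=b=k$ below gives the condition of
Theorem \ref{th:main}. In the next theorem $\beta$ and $X$ are arbitrary.

\begin{Theorem}\label{th:noisy}
Write $\delta=\delta_a^A$, $\theta=\theta_{a,b}^A$, $C=C_{a,b,k}$, and assume
$D=1-\delta-C\theta>0$. Let $\eta\ge\epsilon\ge0$, and consider
\eqref{eq:model} in either of the settings
\begin{enumerate}
\item[\rm(i)] $\|z\|_2\le\epsilon$, \ $\cB=\{v:\|v\|_2\le\eta\}$, \
$\kappa=\sqrt{2(1+\delta)k/a}$;
\item[\rm(ii)] $\|A^Tz\|_\infty\le\epsilon$, \
$\cB=\{v:\|A^Tv\|_\infty\le\eta\}$, \ $\kappa=\sqrt{2k}$.
\end{enumerate}
With $\tau=\|\beta_{-\max(k)}\|_1$, every minimizer in \eqref{eq:P1}
satisfies
\begin{equation}\label{eq:bound}
\|\hat\beta-\beta\|_2\le\frac{\kappa}{D}(\epsilon+\eta)
+\left(\frac{2\sqrt{2k}\,C\theta}{D(2k-a)}+\frac1{\sqrt{2k}}\right)\tau .
\end{equation}
The same bound holds for $\|X_*-X\|_F$, with $A$, $k$ and
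$\|A^T\cdot\|_\infty$ replaced by $\cM$, $r$ and $\|\cM^*(\cdot)\|$, and with
$\tau=\|X_{-\max(r)}\|_*$.
\end{Theorem}

\begin{remark}
Theorem \ref{th:noisy} implies Theorems 2.2, 2.3, 2.6 and 2.7 of \cite{CZ},
which have $2/\sqrt{k}$ in place of the term $1/\sqrt{2k}$ in
\eqref{eq:bound}. The case $\epsilon=\eta=\tau=0$ is their Theorem 2.5.
\end{remark}

None of these conditions can be relaxed to a non-strict inequality.

\begin{Theorem}[{Cai and Zhang \cite[Theorems 2.4 and 2.8]{CZ}}]\label{th:sharp}
If $1\le a\le k\le p/2$ and $b\ge1$, then some matrix $A$ with $p$ columns
has $\delta_a^A+C_{a,b,k}\theta_{a,b}^A=1$ and takes the same value at two
distinct $k$-sparse vectors. If $1\le a\le r\le\min(m,n)/2$ and $b\ge1$, then
some linear map $\cM$ on $\R^{m\times n}$ has
$\delta_a^{\cM}+C_{a,b,r}\theta_{a,b}^{\cM}=1$ and takes the same value at
two distinct matrices of rank at most $r$.
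\end{Theorem}

\section{Relationship to Other Proofs}\label{sec:relation}

Our proof has the same two steps as those of \cite{CZ,XX}. Minimality gives
the cone inequality $\|h\|_1\le2\|h_{\max(k)}\|_1$ for the error $h$, and
this is used to bound the cross term
$\langle Ah_{\max(k)},Ah_{-\max(k)}\rangle$. The cone inequality for signals
is classical \cite{DH}, and we repeat its usual proof. The work lies in the
cross term and in the cone inequality for matrices.

\medskip\noindent\textbf{The cross term.}
Cai and Zhang \cite[Lemma 5.1]{CZ} bound it by induction on the size of the
support, splitting a vector into sparser pieces with explicit weights. Xu and
Xu \cite{XX}, and Cai and Zhang \cite{CZ14}, isolated the underlying fact:
each point of the polytope
$\{x:\|x\|_\infty\le\lambda,\ \|x\|_1\le k\lambda\}$ is a convex combination
of $k$-sparse points of that polytope. Both proofs are again recursive. One
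can shorten them by determining the vertices of the polytope (see \cite{GH})
and using that a polytope is the convex hull of its vertices.

The cross term, however, is one fixed linear function of the tail. The sparse
vector that controls it can therefore be written down at once, and the
one-line Lemma \ref{lm:top} checks that it works. No decomposition,
description of vertices or theorem on convex sets is needed. The lemma itself
is not new. It is the discrete bathtub principle \cite[Theorem 1.14]{LL}, and
it is the dual form of the statement about the polytope \cite{GH}. Singling
out the most correlated columns off a support is also an old idea, which
appears in the construction of dual vectors in \cite{CT05}.

\medskip\noindent\textbf{The cone inequality for matrices.}
The elementary block argument of Recht, Fazel and Parrilo \cite{RFP} produces
a part of the error of rank $2r$, whereas Theorem \ref{th:main} needs rank
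$r$. Oymak and Hassibi \cite{OH} obtained rank $r$ from Mirsky's inequality
\cite{Mirsky},
\[
\sum_i|\sigma_i(Y)-\sigma_i(Z)|\le\|Y-Z\|_* ,
\]
and \cite{OMFH,CZ} build on this; see also \cite{Foucart}. That inequality is
usually derived from eigenvalue perturbation theory for a symmetric dilation.
We instead imitate a fact about vectors: at most $k$ sign changes make the
sign pattern of $h$ agree with that of $\beta$ on the support of $\beta$.
Sign changes become reflections, chosen as in Householder's triangularization
\cite{Householder}, and Lemma \ref{lm:top} finishes the step. We have not
seen this derivation elsewhere. The idea of then treating the singular values
of the error as a signal is taken from \cite{OMFH}.

\medskip\noindent\textbf{The extensions.}
For noise and general $(a,b)$, the proof in \cite{CZ} uses two more lemmas: a
comparison of restricted orthogonality constants of different orders, and an
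inequality for power sums. Neither is needed here. The example in
Theorem \ref{th:sharp} is that of \cite{CZ}, and only its verification is
shortened.

\section{Proofs}\label{sec:proofs}

We begin with the only lemma.

\begin{Lemma}\label{lm:top}
Let $g_1,\dots,g_N\ge0$, let $s\ge1$ be an integer, and let $T$ index $s$
largest of the $g_i$ (all of them if $N<s$). If $0\le x_i\le\lambda$ and
$\sum_i x_i\le s\lambda$, then $\sum_i x_ig_i\le\lambda\sum_{i\in T}g_i$.
\end{Lemma}

\noindent\textbf{Proof of Lemma \ref{lm:top}.}
Let $t=\max_{i\notin T}g_i$, with $t=0$ if $T$ contains every index. Then
\[
\sum_i x_ig_i=\sum_i x_i(g_i-t)+t\sum_i x_i
\le\lambda\sum_{i\in T}(g_i-t)+ts\lambda=\lambda\sum_{i\in T}g_i .
\qquad\square
\]

\medskip\noindent\textbf{Proof of Theorem \ref{th:main}, signal case.}
Let $\hat\beta$ be a minimizer and $h=\hat\beta-\beta$, so that $Ah=0$. Write
$h=\sum_i c_ie_i$, where $c_1\ge c_2\ge\dots\ge0$ and the $e_i$ are the
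coordinate vectors, reordered and with suitable signs. If $S$ is the support
of $\beta$ and $h_S$ is the restriction of $h$ to $S$, then
$\|\beta\|_1\ge\|\beta+h\|_1\ge\|\beta\|_1+\|h\|_1-2\|h_S\|_1$. Hence
\begin{equation}\label{eq:cone}
\sum_i c_i\le2\sum_{i\le k}c_i .
\end{equation}

Put $h_0=\sum_{i\le k}c_ie_i$ and $\alpha=\|h_0\|_2/\sqrt k$. Then
$c_i\le\alpha$ for $i>k$, and $\sum_{i>k}c_i\le k\alpha$ by \eqref{eq:cone}
and Cauchy--Schwarz. For $i>k$ let $g_i=\langle Ah_0,Ae_i\rangle$. Let $T$
index $k$ largest of these $|g_i|$ (all of them if there are fewer), and set
\[
w=\sum_{i\in T}\sgn(g_i)\,e_i .
\]
This vector is $k$-sparse, its support is disjoint from that of $h_0$, and
$\alpha\|w\|_2\le\|h_0\|_2$. By $Ah=0$ and Lemma \ref{lm:top},
\begin{equation}\label{eq:chain}
(1-\delta_k^A)\|h_0\|_2^2\le\|Ah_0\|_2^2=-\sum_{i>k}c_ig_i
\le\alpha\sum_{i\in T}|g_i|=\alpha\langle Ah_0,Aw\rangle
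\le\theta_{k,k}^A\|h_0\|_2^2 .
\end{equation}
Since $\delta_k^A+\theta_{k,k}^A<1$, we get $h_0=0$. Thus $c_1=0$ and $h=0$.
\quad$\square$

\medskip\noindent\textbf{Proof of Theorem \ref{th:main}, matrix case.}
Transposing if necessary, assume $m\ge n$. Let $X_*$ be a minimizer, and take
SVDs with decreasing singular values,
\[
H=X_*-X=\sum_{i=1}^n c_iu_iv_i^T,\qquad
X=\sum_{j=1}^n\sigma_j\tilde u_j\tilde v_j^T .
\]
The matrices $e_i=u_iv_i^T$ are orthonormal, any combination of $r$ of them
has rank at most $r$, and $e_i^Te_j=0$ and $e_ie_j^T=0$ for $i\ne j$. So the
argument from \eqref{eq:cone} onward applies unchanged, with $\cM$, $r$, $H$
in place of $A$, $k$, $h$ and with the Frobenius norm. It remains to prove
\eqref{eq:cone} with $k=r$.

The matrix $Q_0=\sum_i u_iv_i^T$ is an isometry from $\R^n$ into $\R^m$. For
$j=1,\dots,r$ define the isometry
\[
Q_j=(I-2\nu_j\nu_j^T)\,Q_{j-1},
\]
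where $\nu_j$ is the unit vector along $Q_{j-1}\tilde v_j-\tilde u_j$, or
$\nu_j=0$ if this difference vanishes. By induction,
$Q_j\tilde v_l=\tilde u_l$ for all $l\le j$. Indeed, the $j$th reflection
exchanges the unit vectors $Q_{j-1}\tilde v_j$ and $\tilde u_j$, and for
$l<j$ it fixes $Q_{j-1}\tilde v_l=\tilde u_l$, which is orthogonal to both.

Let $Q=Q_r$ and $d_i=\langle Q_0-Q,e_i\rangle=1-u_i^TQv_i$. Then
$0\le d_i\le2$ and, by telescoping,
\[
\sum_i d_i=\langle Q_0-Q,Q_0\rangle
=2\sum_{j=1}^r\langle Q_{j-1}^T\nu_j,\,Q_0^T\nu_j\rangle\le2r .
\]
Lemma \ref{lm:top}, with weights $d_i$, $\lambda=2$ and $s=r$, gives
\begin{equation}\label{eq:reflect}
\sum_i c_i-\langle Q,H\rangle=\sum_i d_ic_i\le2\sum_{i\le r}c_i .
\end{equation}
Since $X$ has rank at most $r$, we have $\langle Q,X\rangle=\|X\|_*$.
Expanding $X_*$ in its SVD shows that
$\langle Q,X_*\rangle\le\|X_*\|_*\le\|X\|_*$. Hence
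$\langle Q,H\rangle\le0$, and \eqref{eq:reflect} yields \eqref{eq:cone}.
\quad$\square$

\medskip\noindent\textbf{Proof of Theorem \ref{th:noisy}.}
Expand the error $h$ as $\sum_i c_ie_i$, as above. In the matrix case we
again read $A$, $k$, $h$ as $\cM$, $r$, $H$ and use the Frobenius norm. As
$\eta\ge\epsilon$, the true signal or matrix is feasible, and \eqref{eq:cone}
becomes
\begin{equation}\label{eq:cone2}
\sum_i c_i\le2\sum_{i\le k}c_i+2\tau .
\end{equation}
For signals, take $S$ to be the support of $\beta_{\max(k)}$ and use
$\|\beta\|_1\ge\|\beta+h\|_1\ge\|\beta\|_1-2\tau+\|h\|_1-2\|h_S\|_1$. For
matrices, the proof of \eqref{eq:reflect} did not use the rank of $X$. Now
$\langle Q,X\rangle=\sum_j\sigma_j\tilde u_j^TQ\tilde v_j\ge\|X\|_*-2\tau$,
so $\langle Q,H\rangle\le2\tau$ and \eqref{eq:cone2} follows.

Put $h_0=\sum_{i\le a}c_ie_i$ and $\alpha=\|h_0\|_2/\sqrt a$. We may assume
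$\alpha>0$, since otherwise $h=0$. We have $\sum_{i\le a}c_i\le a\alpha$, and
$c_i\le\alpha$ for $i>a$. So \eqref{eq:cone2} gives
\[
\sum_{i>a}c_i\le\sum_{i\le a}c_i+2\sum_{a<i\le k}c_i+2\tau
\le(2k-a)\alpha+2\tau=:L .
\]
Take $s$ from \eqref{eq:C}, so that $s\le b$ and $L/s\ge\alpha$. Form $w$ as
before, now from $s$ largest of the numbers $|\langle Ah_0,Ae_i\rangle|$ with
$i>a$. Lemma \ref{lm:top} with $\lambda=L/s$ gives
\[
\langle Ah_0,Ah\rangle
\ge\|Ah_0\|_2^2-\frac Ls\langle Ah_0,Aw\rangle
\ge a\alpha\left((1-\delta)\alpha-\frac{\theta L}{\sqrt{as}}\right)
=a\alpha\left(D\alpha-\frac{2C\theta\tau}{2k-a}\right).
\]
In setting (i), $\|Ah\|_2\le\epsilon+\eta$ and
$\|Ah_0\|_2\le\alpha\sqrt{(1+\delta)a}$. In setting (ii),
$|\langle Ae_i,Ah\rangle|\le\epsilon+\eta$ for every $i$. In both settings,
therefore,
$\langle Ah_0,Ah\rangle\le a\alpha\kappa(\epsilon+\eta)/\sqrt{2k}$.
Comparing the two estimates, we obtain
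\[
\sqrt{2k}\,\alpha\le\frac{\kappa}{D}(\epsilon+\eta)
+\frac{2\sqrt{2k}\,C\theta}{D(2k-a)}\,\tau .
\]
This proves \eqref{eq:bound}, because
\[
\|h\|_2^2=a\alpha^2+\sum_{i>a}c_i^2\le a\alpha^2+\alpha L
=2k\alpha^2+2\alpha\tau
\le\left(\sqrt{2k}\,\alpha+\frac{\tau}{\sqrt{2k}}\right)^2 .
\qquad\square
\]

\medskip\noindent\textbf{Proof of Theorem \ref{th:sharp}.}
Let $e_1,\dots,e_{2k}$ be distinct coordinate vectors, and set
\[
f=\sum_{i\le2k}e_i,\qquad \gamma=\frac{4k}{4k-a},\qquad
Ax=\sqrt\gamma\left(x-\frac{\langle x,f\rangle}{2k}f\right).
\]
Note that $\gamma(2k-a)/(2k)=2-\gamma$. If $x$ is an $a$-sparse unit vector,
then $\xi=\langle x,f\rangle^2\le\|x\|_1^2\le a$. Hence
$\|Ax\|_2^2=\gamma(1-\xi/(2k))$ lies in $[2-\gamma,\gamma]$, and
$\delta_a^A\le\gamma-1$.

Let $x'$ be a $b$-sparse unit vector with support disjoint from that of $x$,
and let $\xi'=\langle x',f\rangle^2$. Then $\xi'\le b$, and
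$\xi+\xi'\le\|f\|_2^2=2k$ because $x$ and $x'$ are orthonormal. As
$\xi\le a\le k$, we get $\xi\xi'\le\min\{ab,\ \xi(2k-\xi)\}\le as$. Thus
\[
C_{a,b,k}\,|\langle Ax,Ax'\rangle|
=\frac{2k-a}{\sqrt{as}}\cdot\frac{\gamma\sqrt{\xi\xi'}}{2k}\le2-\gamma ,
\]
and so $\delta_a^A+C_{a,b,k}\theta_{a,b}^A\le1$. Since $Af=0$, the distinct
$k$-sparse vectors $\sum_{i\le k}e_i$ and $-\sum_{k<i\le2k}e_i$ have the same
image. Theorem \ref{th:noisy} with $\epsilon=\eta=\tau=0$ then rules out
strict inequality.

For matrices, let $e_i$ have a $1$ in position $(i,i)$ and zeros elsewhere,
and define $\cM:\R^{m\times n}\to\R^{mn}$ by the same formula. Since
$\|f\|=1$, a matrix $x$ with $\|x\|_F=1$ satisfies
$\langle x,f\rangle^2\le\|x\|_*^2\le\operatorname{rank}x$. Also $x^Tx'=0$
implies $\langle x,x'\rangle=0$. The computation above therefore applies
unchanged. \quad$\square$

\end{document}
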